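# Realizing resolution spaces and separatrices by unfoldings of an arbitrary plane foliation germ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genzmer asked which deformations of the resolution space of a foliation germ at $(\mathbb C^2,0)$ can be followed by an isoholonomic deformation of the foliation. For dicritical foliations of second kind he found infinitesimal obstructions. We treat all holomorphic foliation germs. We prove that the realizable resolution spaces form a connected immersed submanifold of the space of all resolution spaces of the given type, and we compute its codimension. Under a combinatorial condition, we prove that every resolution space is realized. The condition holds for all non-dicritical foliations and for many dicritical ones. For foliations of second kind we obtain a necessary and sufficient condition for prescribing the separatrices.

## 1. Introduction

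Let $F$ be a germ of singular holomorphic foliation at $(\mathbb C^2,0)$. A *reduction* of $F$ is a composition $\pi:(M,D)\to(\mathbb C^2,0)$ of $r\ge1$ point blow-ups such that:

- all singularities of the transformed foliation, still denoted $F$, are reduced;
- the dicritical (non-invariant) components of $D$ are pairwise disjoint and everywhere transverse to $F$.

We do not require $\pi$ to be minimal. Let $D_1,\dots,D_r$ be the components of $D$, and let $v_i$ be the valence of $D_i$. The foliation is *of second kind* if no saddle-node has its weak separatrix in $D$.

Let $\mathcal K$ be the variety of ordered clusters of infinitely near points with the same proximity relations as the centres of $\pi$. Each $k\in\mathcal K$ defines a surface $M_k$ with the same weighted dual graph as $M=M_{k_0}$.

Isoholonomic deformations are Mattei's equisingular unfoldings [Ma], which we simply call *unfoldings*. Two foliations are *linked* if a finite chain of unfoldings joins them. Genzmer [G1] posed two problems.

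- **Local problem.** Does every deformation of $(M,D)$ carry an unfolding of $F$?
- **Global problem.** Does every $M_k$ carry a foliation with the same holonomy as $F$? As in [G2], we take this to mean a foliation linked to $F$.

### Previous results

Lins Neto [LN] constructed foliations with prescribed dual graph and projective holonomy. Genzmer [G2] answered the global problem positively for *non-dicritical foliations of second kind*. For non-dicritical generalized curves he deduced that any curve equisingular to the separatrix set can be realized. A version with parameters, also for non-dicritical generalized curves, is in [G3].

For *dicritical foliations of second kind*, [G1] uses a balanced equation of separatrices, with zero curve $S$ and pole curve $P$. It obtains a space of infinitesimal obstructions of dimension
$$\delta(P)=\sum_c\frac{\nu_c(P)(\nu_c(P)-1)}2 ,$$
where $\nu_c$ is the multiplicity at the infinitely near point $c$. It concludes that the local problem has a negative answer for foliations that are regular after one blow-up and have at least four tangency points with the divisor.

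Foliations regular after one blow-up were later classified in [CG]. The numerical theory of balanced equations has been developed for arbitrary foliations [GM, FFM]. To my knowledge, [G1, G2, G3] remain the best general results on the two problems.

### New results

Let $\Theta=T_M(-\log D)$, and let $\Theta_F\subset\Theta$ be the subsheaf of fields tangent to $F$. Put
$$o=o(F,\pi)=\dim\operatorname{coker}\big(H^1(M,\Theta_F)\to H^1(M,\Theta)\big).$$

Extend $\pi$ to a reduction $\hat\pi:\hat M\to(\mathbb C^2,0)$ as follows. At each saddle-node whose weak separatrix is not in $D$, blow up the first $p$ infinitely near points of that separatrix, where $p+1$ is the Milnor number of the saddle-node.

For a centre $c$ of $\hat\pi$, let $\nu_c$ be the multiplicity of the transformed foliation at $c$. Let $i_c\in\{0,1,2\}$ be the number of invariant exceptional components through $c$. Let $E_c$ be the total transform of the exceptional curve of $c$. Set
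$$m_c=\nu_c+1-i_c,\qquad J=\Big\{f\in\mathbb C\{x,y\}:\ \operatorname{div}(f\circ\hat\pi)\ge\sum_c m_cE_c\Big\}.$$

Finally, define
$$o^\sharp=\max_{Z=\sum z_iD_i\ge0}\Big(\sum_{D_i\text{ dicritical}}(v_i-2)z_i+\tfrac12Z\cdot(Z+K_M)\Big),\tag{1}$$
the maximum being over integral cycles. This number depends only on the weighted dual graph and its set of dicritical vertices.

**Theorem A (the obstruction).** For every $F$ and every reduction $\pi$,
$$o=\sum_c\frac{m_c(m_c+1)}2-\dim\mathbb C\{x,y\}/J,\qquad \sum_{D_i\text{ dicritical}}\max(v_i-3,0)\le o\le o^\sharp .$$

Lemma 1(a) below gives a finite algorithm for $o$.

**Theorem B (the realizable locus).** For every $F$ and every reduction $\pi$:

1. There is a germ of submanifold $R_F\subset(\mathcal K,k_0)$ of codimension $o$ with the following property. For a holomorphic germ $g:(\mathbb C^n,0)\to(\mathcal K,k_0)$, the family $(M_{g(t)})$ carries an unfolding of $F$ if and only if $g$ takes its values in $R_F$. In particular, the local problem has a positive answer if and only if $o=0$.
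2. Let $\mathcal R(F)$ be the set of all $k\in\mathcal K$ such that $M_k$ carries a foliation linked to $F$. Then $\mathcal R(F)$ is the image of a connected, second countable complex manifold under a holomorphic immersion of codimension $o$. Thus it is open if $o=0$, and has measure zero if $o>0$.

**Theorem C (global existence).** Suppose $o^\sharp=0$, and let $\mathbb D$ be the unit disc. For every holomorphic $g:\mathbb D\to\mathcal K$ with $g(0)=k_0$, the family $(M_{g(t)})$ carries an unfolding of $F$ over the whole of $\mathbb D$. In particular $\mathcal R(F)=\mathcal K$.

The hypothesis holds whenever all dicritical components have valence at most $2$. It therefore holds for **every non-dicritical foliation**, whatever its saddle-nodes.

Now let $S$ be a finite union of separatrices, convergent or formal, and let $s_i$ be the number of its branches attached to $D_i$. Define $o^\sharp_S$ by (1), with $v_i+s_i$ in place of $v_i$. A curve $S'$ is *realized* if there is a foliation linked to $F$ for which the separatrices continuing $S$ form a curve formally equivalent to $S'$. When $S$ and $S'$ are convergent, the equivalence can be taken analytic.

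**Theorem D (prescribed separatrices).**

1. If $o^\sharp_S=0$, every curve equisingular to $S$ is realized. This applies to every non-dicritical foliation.
2. Let $F$ be of second kind and let $\pi$ be minimal. Suppose that $S$ contains all the isolated separatrices, and that $v_i+s_i\ge2$ for every dicritical $D_i$. Let $P$ consist of $v_i+s_i-2$ further separatrices attached to each dicritical $D_i$. Then every curve equisingular to $S$ is realized **if and only if $P$ is empty or smooth**.

The zero and pole curves of a balanced equation satisfy the hypotheses of (2). The proof shows that the realized curves have codimension exactly $\delta(P)$, measured in a space of sufficiently long clusters.

Theorems A and B thus replace the infinitesimal result of [G1] by an exact nonlinear one, with no hypothesis on $F$. Theorems C and D remove the hypotheses on saddle-nodes from the existence theorems of [G2], and extend them to dicritical foliations.

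When $o=0<o^\sharp$, we do not decide in general whether the open set $\mathcal R(F)$ is all of $\mathcal K$. Section 7 shows that it need not be.

## 2. Conventions and standard facts

All spaces are germs along their exceptional divisors.

**Line bundles.** We have $E_c\cdot E_{c'}=-\delta_{cc'}$ and $K_M=\sum E_c$. The component created by $c$ is $E_c-\sum E_q$, summed over the centres $q$ proximate to $c$.

On $M$, coherent sheaves have no $H^2$, and $H^1(\mathcal O)=0$. A line bundle is determined by its degrees on the $D_i$, and these can be arbitrary. If all the degrees are nonnegative, the bundle is *nef* and its $H^1$ vanishes [Li, §12].

**Stein sets and gluing.** A locally closed Stein subvariety has a basis of Stein neighbourhoods. If it is a submanifold, it is a holomorphic retract of a neighbourhood [Si]. We glue germs of manifolds along open pieces of their divisors in the usual way, shrinking representatives when necessary.

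**Clusters.** The variety $\mathcal K$ is built one point at a time. A satellite point adds no parameter. A free point replaces the previous variety by a $\mathbb P^1$-bundle over it, minus disjoint sections. So $\mathcal K$ is smooth, irreducible and quasi-projective (see [KP]). The group $\mathrm{Diff}(\mathbb C^2,0)$ acts on $\mathcal K$ through a Lie group $\Gamma$ of finite jets.

**Families.** A *family* over a manifold $T$ is a submersion $\mathcal N\to T$ with a relative normal crossing divisor $\mathcal D=\bigcup\mathcal D_i$, proper over $T$. Its fibres are configurations of rational curves with the labelled weighted graph of $D$. A cycle $\sum z_iD_i$ also denotes the divisor $\sum z_i\mathcal D_i$ in any family.

A map $g:T\to\mathcal K$ defines a family $\mathcal M_g$ by blowing up $(\mathbb C^2,0)\times T$. Conversely, families of $(-1)$-curves can be contracted smoothly [FN]. Hence every family is isomorphic to some $\mathcal M_g$ locally on $T$. If $T=\mathbb D$, this holds globally: the contracted threefold is a germ along a disc, and it is a product by Cartan's Theorem B.

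By Hartogs' theorem, an isomorphism $\mathcal M_g\cong\mathcal M_{g'}$ comes from a holomorphic family $\phi_t\in\mathrm{Diff}(\mathbb C^2,0)$, and then $g'(t)=\phi_t\cdot g(t)$.

**Unfoldings.** An *unfolding* is a codimension one foliation $\mathcal F$ on a family, with the following property. Near each point of $\mathcal D$, the triple $(\mathcal N,\mathcal D,\mathcal F)$ is isomorphic over the base to the product of the foliated fibre with the base. The foliated fibres are required to be reductions. Equisingular unfoldings are locally trivial after reduction [Ma], so this is the usual notion.

Links are taken through unfoldings on families $\mathcal M_g$ over connected bases, which we may assume to be balls. A change of coordinates $\phi$ gives a link, because $\phi(sx,sy)/s$ joins $\phi$ to its linear part and $GL_2(\mathbb C)$ is connected. Hence $\mathcal R(F)$ is $\Gamma$-invariant.

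## 3. Proof of Theorem A

The first lemma is a form of Enriques' unloading [Ca] and of Laufer's computation sequences [La].

**Lemma 1.** Let $B$ be a line bundle on $M$.

(a) If $d=B\cdot D_i<0$, then $h^1(B)=h^1(B(-D_i))-d-1$. Repeating this step leads to a nef bundle after finitely many steps.

(b) We have $h^1(B)=\max_{Z\ge0}\big(-B\cdot Z+\frac12Z\cdot(Z+K_M)\big)$. In particular, raising the degrees of $B$ cannot raise $h^1(B)$.

(c) If $h^1(B)=0$, there is a sequence $Z_0=0$, $Z_{k+1}=Z_k+D_{i_k}$, all of whose coefficients tend to infinity, such that $(B-Z_k)\cdot D_{i_k}\ge-1$ for all $k$.

*Proof.* (a) The formula follows from $0\to B(-D_i)\to B\to\mathcal O_{\mathbb P^1}(d)\to0$.

The intersection form is negative definite, so there is $W\ge0$ with $B(-W)$ nef. If $Z\le W$ and $(B-Z)\cdot D_i<0$, then $(W-Z)\cdot D_i<0$, and so $Z+D_i\le W$. The process therefore stops.

(b) The expression to be maximized is $-\chi(B|_Z)$. It is at most $h^1(B|_Z)$, which is at most $h^1(B)$. Equality holds for the cycle subtracted in (a).

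(c) Since $h^1(B)=0$, every step in (a) has $d=-1$. We reach a cycle $Z$ with $B(-Z)$ nef.

The sequence $0\to\mathcal O(-D_1)\to\mathcal O\to\mathcal O_{D_1}\to0$ gives $h^1(\mathcal O(-D_1))=0$. Apply (a) to $\mathcal O(-D_1)$. We get a finite sequence $Y_0=0,\ Y_1=D_1,\dots,Y$ in which $-Y_k$ has degree at least $-1$ on the next component added, and $-Y$ is nef. Since $D$ is connected, $Y$ has full support.

Each bundle $B(-Z-nY)$ is nef. So we can append this finite sequence indefinitely. ∎

**The quotient sheaf.** Write $D=I+\Delta$, where $I$ is the invariant part and $\Delta$ the dicritical part. Let $T_F$ and $N_F$ be the tangent and normal bundles of $F$ on $M$. Then $\Theta_F=T_F(-\Delta)$.

Let $X$ be a local generator of $\Theta_F$, and let $\mathfrak a$ be the ideal generated by its coefficients in a basis of $\Theta$. We compute $\mathfrak a$.

- At a regular point of $F$ lying only on an invariant component $\{x=0\}$, we can take $X=\partial_y$. So $\mathfrak a=\mathcal O$.
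- At a point of a dicritical component $\{x=0\}$, we can take $X=x\partial_x$. So $\mathfrak a=\mathcal O$.
- At a singular point on $\{x=0\}\subset D$, the coefficient of $x\partial_x$ takes as its value the eigenvalue normal to this component. So $\mathfrak a=\mathcal O$, except at a saddle-node whose weak separatrix is not in $D$.
- At such a saddle-node, Dulac's form is $X=x^{p+1}\partial_x+(yu+x^{p+1}w)\partial_y$, with $u$ a unit and $D=\{x=0\}$. So $\mathfrak a=(x^p,y)$. The weak separatrix is $y=O(x^{p+1})$.

The ideal $\mathfrak a$ has finite colength, so the Koszul complex of $X$ is exact. Moreover $\det\Theta=T_F\otimes N_F(-D)$. We obtain an exact sequence, valid for every foliation:
$$0\to\Theta_F\to\Theta\to\mathfrak aL\to0,\qquad L=N_F(-I).\tag{2}$$
Since $H^2(\Theta_F)=0$, it gives $o=h^1(\mathfrak aL)$.

Let $\epsilon_c$ be $1$ if $c$ creates a dicritical component, and $0$ otherwise. Summing over the centres of $\pi$, we have
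$$N_F=\mathcal O\Big(-\sum(\nu_c+\epsilon_c)E_c\Big),\qquad I=\sum(1-\epsilon_c-i_c)E_c .$$
Thus $L=\mathcal O(-\sum m_cE_c)$.

The standard formulas for $N_F\cdot D_i$ [Br, Ch. 2] give
$$L\cdot D_i=\begin{cases}2-v_i&\text{if $D_i$ is dicritical},\\[2pt] \sum_{q\in D_i}\operatorname{Ind}(F,D_i,q)-\#\{\text{invariant neighbours of }D_i\}&\text{otherwise.}\end{cases}\tag{3}$$
Here $\operatorname{Ind}$ is the vanishing order at $q$ of the restriction to $D_i$ of a generator of $T_F$. Every singular point has index at least $1$. So on an invariant component, $L\cdot D_i$ is at least the number of singular points that are not corners.

Let $L^\sharp$ be the line bundle of degree $2-v_i$ on dicritical components and degree $0$ on invariant ones. By Lemma 1(b), $o^\sharp=h^1(L^\sharp)$. At each saddle-node above, $\mathfrak a\mathcal O_{D_i}$ is the maximal ideal. Hence
$$\deg\big((\mathfrak aL\otimes\mathcal O_{D_i})/\text{torsion}\big)\ge L^\sharp\cdot D_i\quad\text{for all }i.\tag{4}$$

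**The dimension.** Let $\sigma:\hat M\to M$ be the composition of the additional blow-ups. Each additional centre has $\nu_c=i_c=1$, so $m_c=1$. Put
$$A=\sum m_cE_c,\qquad \hat L=\mathcal O(-A),$$
now summing over all centres of $\hat\pi$.

The ideal of the first $p$ points of $\{y=0\}$ is $(x^p,y)$. Hence $\sigma_*\hat L=\mathfrak aL$. On each new chain, $\hat L$ has degrees $0,\dots,0,1$, so $R^1\sigma_*\hat L=0$. Therefore
$$o=h^1(\hat M,\hat L).\tag{5}$$

The sequence $0\to\hat L\to\mathcal O\to\mathcal O_A\to0$ gives $h^1(\mathcal O_A)=0$ and
$$o=\chi(\mathcal O_A)-\dim\mathbb C\{x,y\}/J .$$
Since $\chi(\mathcal O_A)=-\frac12A\cdot(A+K_{\hat M})=\sum m_c(m_c+1)/2$, this is the formula of Theorem A.

The degree of $\hat L$ on the strict transform of $D_i$ is the left side of (4). So all degrees of $\hat L$ are at least those of $\sigma^*L^\sharp$, and Lemma 1(b) gives $o\le o^\sharp$. For the lower bound, apply Lemma 1(b) to the sum of the dicritical components of valence at least $3$. ∎

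By (3), (5) and Lemma 1, the number $o$ depends only on discrete data preserved by unfoldings. So **$o$ is constant along an unfolding**. If all dicritical valences are at most $2$, then $L^\sharp$ is nef and $o^\sharp=0$.

*Remark.* Theorem A also holds for formal foliations, with the transversally formal sheaves used in [G1]. The same local computation identifies the quotient in (2) with the completion of $\mathfrak aL$ along $D$. By Grauert's comparison theorem, completion does not change $H^1$. Theorems B, C and D concern holomorphic foliations.

## 4. Proof of Theorem B

### 4.1. Enlarging an unfolding

On each $D_i$ choose a point $q_i$ that is regular for both $D$ and $F$. Cover $D$ by $D\setminus\{q_1,\dots,q_r\}$ and by small discs around the $q_i$. This is a Stein cover. So every class in $H^1(\Theta_F)$ or $H^1(\Theta)$ is represented by vector fields along the punctured discs. Fix representatives $X_1,\dots,X_s$ of a basis of $H^1(\Theta_F)$.

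Let $\mathcal N$ be an unfolding of $F$ over a germ $(T,0)$. Trivialize it near the $q_i$, and extend the $X_j$ independently of $t$. Cut $\mathcal N\times(\mathbb C^s,0)$ along small annuli around the $q_i$, and reglue by $\exp(\sum u_jX_j)$. These maps preserve the foliation and the divisor.

We obtain an unfolding $\mathcal N^+$ over $(T\times\mathbb C^s,0)$. Over $T\times0$ it is $\mathcal N$. Over $0\times\mathbb C^s$ it is an unfolding $\mathcal U$ that does not depend on $\mathcal N$. The radii of the annuli do not affect the germ $\mathcal U$, because the $X_j$ are holomorphic along the punctured discs. The image of the Kodaira–Spencer map of $\mathcal U$ at $0$ is the image of $H^1(\Theta_F)$ in $H^1(\Theta)$.

**Lemma 2.** For each $k\in\mathcal K$, the Kodaira–Spencer map $\rho_k:T_k\mathcal K\to H^1(M_k,\Theta)$ is onto, and its kernel is $T_k(\Gamma\cdot k)$.

*Proof.* The same regluing, without a foliation, realizes any class of $H^1(\Theta)$ by a family. Every family is locally induced from $\mathcal K$. Hence $\rho_k$ is onto.

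The orbit directions clearly lie in the kernel. Conversely, let $g$ be a curve through $k$ with $\rho_k(g'(0))=0$. Then $\partial_t$ lifts, along the central fibre, to a field tangent to $\mathcal D$. By Hartogs' theorem this field descends to $\partial_t+\xi$, where $\xi$ is holomorphic and vanishes at the origin.

Replacing $g(t)$ by $\exp(-t\xi)\cdot g(t)$, we may assume $\xi=0$. A field that lifts to a blow-up is tangent to its centre. So the centres are, one after another, stationary to first order. That is, $g'(0)=0$. ∎

### 4.2. The local statement

Write $\mathcal N^+=\mathcal M_{g^+}$, compatibly with the identification of the central fibre with $M$. If $\mathcal N=\mathcal M_g$, we can arrange that $g^+(t,0)=g(t)$. Consider
$$\Psi_{\mathcal N}:\Gamma\times T\times\mathbb C^s\to\mathcal K,\qquad(\gamma,w)\mapsto\gamma\cdot g^+(w).$$

By Lemma 2, the codimension of the image of $d\Psi_{\mathcal N}$ at $(\gamma,w)$ equals the codimension of the Kodaira–Spencer image of $\mathcal N^+$ at $w$.

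The local product structures give local lifts of base vector fields that are tangent to the foliation and to the divisor. Their differences are sections of $\Theta_{F_w}$, where $F_w$ is the foliation on the fibre. So the Kodaira–Spencer image lies in the image of $H^1(\Theta_{F_w})$, which has codimension $o$. At $w=0$ the two images are equal.

Thus the rank of $\Psi_{\mathcal N}$ is at most $\dim\mathcal K-o$ everywhere, with equality at $(1,0)$. By semicontinuity it is constant near $(1,0)$. The image germ $R(\mathcal N)$ is therefore a submanifold of codimension $o$.

Define $R_F$ to be this germ when $T$ is a point, so that $\mathcal N^+=\mathcal U$. Every $\mathcal N^+$ contains $\mathcal U$, and two maps to $\mathcal K$ inducing $\mathcal U$ differ by a family in $\Gamma$ through the identity. Hence $R_F\subset R(\mathcal N)$. The dimensions agree, so $R(\mathcal N)=R_F$. In particular, if $\mathcal M_g$ carries an unfolding of $F$, then $g$ takes its values in $R_F$.

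Conversely, the submersion $\Gamma\times\mathbb C^s\to R_F$ has a local section through $(1,0)$. Represent jets by polynomial maps. The section then transports $\mathcal U$ to an unfolding of $F$ on the tautological family over $R_F$. This unfolding can be pulled back by any $g$ with values in $R_F$. This proves (1).

### 4.3. The global statement

Let $\mathcal N=\mathcal M_g$ carry an unfolding with fibres $F_t$. We claim that
$$R_{F_t}=(R_{F_0},g(t))\quad\text{for $t$ near }0,\tag{6}$$
where the right side is the germ at $g(t)$ of a representative of $R_{F_0}$.

Indeed, the germ of $\Psi_{\mathcal N}$ at $(1,t,0)$ is a submersion onto $(R_{F_0},g(t))$. The family it induces carries an unfolding of $F_t$. By (1), $(R_{F_0},g(t))\subset R_{F_t}$. The dimensions agree, which proves (6).

Let $\mathcal G$ be the set of all germs $(k,R)$ of submanifolds of codimension $o$ in $\mathcal K$. Each submanifold, viewed as the set of its germs, is a chart of $\mathcal G$. The identity theorem shows that $\mathcal G$ is Hausdorff. So $\mathcal G$ is a complex manifold immersed in $\mathcal K$. It carries the pull-back of a Riemannian metric on $\mathcal K$, and hence its connected components are second countable.

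Consider the subset of $\mathcal G$ formed by the germs $(k,R_G)$, where $G$ is a foliation on $M_k$ linked to $F$. By (6), it is path connected. It is open by (6) applied to the unfolding carried by each $R_G$. Its image in $\mathcal K$ is $\mathcal R(F)$. This proves (2). ∎

## 5. Proof of Theorem C

Put $\mathcal M=\mathcal M_g$. We start from the trivial unfolding $M\times\mathbb D$ and modify it finitely many times, until its underlying family is isomorphic to $\mathcal M$.

Regluing along the leaves, followed by finite determinacy, is the method of [Ma, G2], and the use of suspensions follows [LN]. Here the modifications are made one component at a time, in the order given by Lemma 1(c) for $L^\sharp$. This ordering is what allows dicritical components and arbitrary saddle-nodes.

In this section all families are over $\mathbb D$ and have central fibre $M$. **All isomorphisms, local or global, commute with the projection to $\mathbb D$, preserve the labelled components, and are the identity over $t=0$.** Each $\mathcal D_i$ is isomorphic to $\mathbb P^1\times\mathbb D$.

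### 5.1. Approximate isomorphisms

Let $Z\ge0$ be a cycle, with ideal $I_Z$ and support $|Z|$ in the family. Two local isomorphisms $\varphi,\varphi':\mathcal M\to\mathcal N$ at a point of $|Z|$, with the same image point, are *$Z$-congruent* if:

- $\varphi^*f-\varphi'^*f\in I_Z$ for every function $f$;
- $\varphi^*f/\varphi'^*f\in1+I_Z$ whenever $f$ is a local equation of a component of $\mathcal D$.

A *$Z$-isomorphism* is a collection of pairwise $Z$-congruent local isomorphisms that cover $|Z|$ and induce an isomorphism of the supports.

For example, a $D_i$-isomorphism amounts to a pair $(\psi,\alpha)$. Here $\psi$ is an isomorphism of the components $\mathcal D_i$ that respects the corners, and $\alpha$ is an isomorphism of their normal bundles over $\psi$.

**Lemma 3.** For $n$ large, if there is an $nE_1$-isomorphism $\mathcal M\to\mathcal N$, then $\mathcal M\cong\mathcal N$.

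*Proof.* Write $E_1,\dots,E_r$ for the total transforms, in the order of the blow-ups. The cycle $E_1$ has full support. Choose $n$ with $nE_1\ge E_1+\dots+E_r+2D$.

Let $\varpi:\mathcal N\to(\mathbb C^2,0)\times\mathbb D$ be the contraction, and let $\mathfrak m$ be the ideal of $0\times\mathbb D$. Then $\varpi_*I_{nE_1}=\mathfrak m^n$ and $R^1\varpi_*I_{nE_1}=0$.

Through the approximate isomorphism, the two coordinate functions $x,y$ on $\mathcal M$ therefore define sections of $\mathcal O/\mathfrak m^n$. Lift them to polynomials with coefficients holomorphic on $\mathbb D$. Adding elements of $\mathfrak m^n$ independent of $t$, we can make the lifts equal to $x,y$ on the central fibre.

We obtain a map $h:\mathcal N\to\mathbb C^2\times\mathbb D$. For each local representative $\varphi$, it agrees modulo $I_{nE_1}$ with the projection $h_0$ of $\varphi^{-1}$.

We lift $h$ through the blow-ups that define $\mathcal M$. Suppose it has been lifted through the first $j-1$, and that the lift agrees with the corresponding projection $h_0$ of $\varphi^{-1}$ modulo $I_W$, where $W=nE_1-\sum_{l<j}E_l$. At a point mapped to the next centre, choose equations $u,v$ of that centre such that $h_0^*u$ generates $I_{E_j}$. Then
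$$h^*u\in h_0^*u\,(1+I_{W-E_j}),\qquad h^*(v/u)\equiv h_0^*(v/u)\pmod{I_{W-E_j}}.$$
So $h$ lifts once more, and the agreement holds modulo $I_{W-E_j}$. The local lifts are unique, so they glue.

At the end, $h:\mathcal N\to\mathcal M$ agrees with $\varphi^{-1}$ modulo $I_{2D}$. It is bijective on $\mathcal D$ and locally biholomorphic along $\mathcal D$. Hence it is an isomorphism of germs. ∎

### 5.2. The induction

Apply Lemma 1(c) to $L^\sharp$. For each cycle $Z$ in the resulting sequence, we construct an unfolding $(\mathcal N,\mathcal F)$ of $F$ over $\mathbb D$ and a $Z$-isomorphism $\Phi:\mathcal M\to\mathcal N$. We also maintain the following property:

> $(*)$ Along each component not contained in $|Z|$, the germ of $(\mathcal N,\mathcal F)$ is the trivial unfolding.

For $Z=0$, take $M\times\mathbb D$. We now pass from $Z=\sum z_jD_j$ to $Z+D_i$, knowing that
$$(L^\sharp-Z)\cdot D_i\ge-1.\tag{7}$$
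Each modification below leaves unchanged the germ along every $\mathcal D_j$ with $j\ne i$. So $(*)$ persists.

**Case 1: $z_i>0$.**

Let $\Theta_{\mathcal N}$ be the sheaf of vertical fields tangent to $\mathcal D$, and let $\Theta_{\mathcal F}$ be the subsheaf of those tangent to $\mathcal F$.

We have $I_Z^2\subset I_{Z+D_i}$. Therefore the map $\gamma\mapsto\gamma^*-\mathrm{id}$ identifies the automorphisms $Z$-congruent to the identity, taken modulo $(Z+D_i)$-congruence, with the additive sheaf
$$\mathcal A=t\,\Theta_{\mathcal N}(-Z)|_{\mathcal D_i}.$$
At a corner, for instance, the map $(x(1+a),y(1+b))$ with $a,b\in tI_Z$ corresponds to $ax\partial_x+by\partial_y$. The factor $t$ expresses our normalization over $t=0$. The local lifts of $\Phi$ to order $Z+D_i$ form a torsor under $\mathcal A$.

Put $\mathcal A'=t\,\Theta_{\mathcal F}(-Z)|_{\mathcal D_i}$, and consider the cokernel of $\mathcal A'\to\mathcal A$. By (2) and local triviality, its torsion is supported on finitely many sections over $\mathbb D$. Its quotient by the torsion is a line bundle on $\mathbb P^1\times\mathbb D$. By (4) and (7), this bundle has fibre degree at least $-1$. So the cokernel has no $H^1$. Coherent sheaves on $\mathbb P^1\times\mathbb D$ have no $H^2$, and it follows that
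$$H^1(\mathcal D_i,\mathcal A')\to H^1(\mathcal D_i,\mathcal A)\quad\text{is onto.}\tag{8}$$

Choose a section $\tau$ of $\mathcal D_i\to\mathbb D$, taking a corner if there is one. Let $V_0=\mathcal D_i\setminus\tau$. Let $V_1$ be a Stein neighbourhood of $\tau$ in $\mathcal D_i$ that meets no other corner. These two sets form a Stein cover, so the torsor has sections on $V_0$ and on $V_1$. By (8), we can choose them so that their difference is the image of a section $\xi$ of $\mathcal A'$ on $V_0\cap V_1$.

By Cartan's Theorem B, $\xi$ extends to a section $X$ of $t\,\Theta_{\mathcal F}(-Z)$ near $V_0\cap V_1$. The field $X$ vanishes on $\mathcal D_i$, so $\exp X$ is defined as a germ along $V_0\cap V_1$. This automorphism preserves $\mathcal F$, is the identity over $t=0$, and has class $\xi$.

Cut $\mathcal N$ along $V_0\cap V_1$ and reglue by $\exp X$, in the direction that cancels the difference. The result is an unfolding of $F$, on which the two lifts form a $(Z+D_i)$-isomorphism.

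**Preparation for the cases $z_i=0$.**

Consider a corner $\mathcal D_i\cap\mathcal D_j$ with $z_j>0$. On both families choose coordinates along it with $\mathcal D_i=\{x=0\}$ and $\mathcal D_j=\{y=0\}$. A local isomorphism has the form $(ax,by)$, with $a$ and $b$ units.

Its $Z$-class is the pair $(a,b)$ modulo $y^{z_j}$. Its $D_i$-class is the pair $(a,b)$ modulo $x$. Two such classes come from a common $(Z+D_i)$-class exactly when they agree modulo $(x,y^{z_j})$, and that class is then unique.

It therefore suffices to find a $D_i$-isomorphism $(\psi,\alpha)$ such that, at each of these corners,
$$\psi\text{ has the $z_j$-jet, and }\alpha\text{ has the $(z_j-1)$-jet, prescribed by }\Phi.\tag{9}$$

**Case 2: $z_i=0$ and $D_i$ is dicritical.**

Inequality (7) reads $\sum_j(1+z_j)\le3$, summed over the neighbours of $D_i$. The group $PGL_2(\mathbb C)$ acts simply transitively on each of the following:

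- triples of distinct points of $\mathbb P^1$;
- pairs consisting of a nonzero tangent vector and a point other than its base point;
- $2$-jets of local parametrizations of $\mathbb P^1$.

If the sum is less than $3$, extend the prescribed jet at one corner, holomorphically in $t$ and trivially at $t=0$, until the sum is $3$. There is then a unique $\psi$ that respects the corners and has the required jets. It is holomorphic in $t$ and is the identity at $t=0$. If there are no corners, take any $\psi$.

Line bundles on $\mathbb P^1\times\mathbb D$ of equal fibre degree are isomorphic, so we can choose some $\alpha$ over $\psi$. By $(*)$, at each corner we can take coordinates in which $\mathcal F$ is $\{dy=0\}$. There $\alpha$ differs from the prescribed jet by a unit $e(y,t)$, with $e(y,0)=1$.

The automorphism $(x,y,t)\mapsto(e(y,t)x,y,t)$ preserves $\mathcal F$ and $\mathcal D$, and fixes $\mathcal D_i$ pointwise. At that corner, use it to change the gluing between the germ along $\mathcal D_i$ and the germ along the other components, so as to cancel $e$. Then (9) holds.

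**Case 3: $z_i=0$ and $D_i$ is invariant.**

Now (7) reads $Z\cdot D_i\le1$. So (9) concerns at most one corner. There it prescribes only the derivative of $\psi$ and the value of $\alpha$.

Let $\Sigma\subset D_i$ be a nonempty finite set containing the corners and the singular points of $F$. Put $D_i^*=D_i\setminus\Sigma$. This curve is Stein, so it is a holomorphic retract of a neighbourhood. The fibres of the retraction are transverse to $F$. Thus the germ of $(M,F)$ along $D_i^*$ is a flat bundle with fibre $(\mathbb C,0)$, namely the suspension of the holonomy.

Let $\mathcal C$ be the component $\mathcal D_i$ of $\mathcal M$. Its corners form a holomorphic motion of a finite subset of $\mathbb P^1$. By Słodkowski's theorem [Sl], a holomorphic motion over $\mathbb D$ extends to a holomorphic motion of the whole sphere. We obtain disjoint holomorphic sections $\tau_p$ of $\mathcal C$ through the points $p\in\Sigma$, including the corners. Their complement $\mathcal C^*$ is homeomorphic to $D_i^*\times\mathbb D$.

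The flat bundle therefore extends to a flat bundle $\mathcal B$ over $\mathcal C^*$. Its total space is a germ of threefold with a regular codimension one foliation.

For each $p\in\Sigma$, choose a germ of isomorphism
$$\kappa_p:(\mathcal C,\tau_p)\to(D_i\times\mathbb D,\ p\times\mathbb D).$$
At the distinguished corner, give it the derivative required by (9).

Take a small punctured neighbourhood of $\tau_p$ that retracts by deformation onto its central fibre. On it we have two flat bundles: $\mathcal B$, and the pull-back by $\kappa_p$ of the flat bundle of the trivial unfolding. They agree on the central fibre, so they are canonically isomorphic.

By $(*)$, we can use these isomorphisms to replace the part of $\mathcal N$ along $D_i^*\times\mathbb D$ by $\mathcal B$. We keep the germs along $\Sigma\times\mathbb D$ and along the other components. The result is an unfolding of $F$ whose $i$-th component is $\mathcal C$.

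Let $\psi$ be this identification of components. It equals $\kappa_p$ near $\tau_p$, so it has the required derivative. Choose any $\alpha$, and multiply it by a unit of $\mathcal O(\mathbb D)$ to give it the required value. Then (9) holds.

### 5.3. Conclusion

After finitely many steps we have $Z\ge nE_1$. Lemma 3 then transports the unfolding to $\mathcal M$.

Any two points of $\mathcal K$ lie on an irreducible algebraic curve, and hence in the image of a holomorphic disc. So $\mathcal R(F)=\mathcal K$, and every point of $\mathcal K$ is reached by a single unfolding over $\mathbb D$. ∎

## 6. Proof of Theorem D

For $N$ large, extend $\pi$ to $\pi_N$ by blowing up along $S$ until the first $N$ infinitely near points of every branch are centres. This is again a reduction. It adds one chain of invariant components for each branch. Let $\mathcal K_N$ be its cluster variety.

Let $L_S^\sharp$ be the bundle on $M$ of degree $2-v_i-s_i$ on dicritical components and degree $0$ on the others. The bundle $L^\sharp$ of $\pi_N$ is the pull-back of $L^\sharp_S$. Hence
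$$o^\sharp(F,\pi_N)=h^1(L_S^\sharp)=o^\sharp_S.$$

Over a ball, unfoldings for $\pi$ and for $\pi_N$ correspond to each other. In one direction, blow up along the separatrices that continue $S$.

In the other direction, contract the additional curves one at a time. Each comes from a reduced singular point or from a regular point of a dicritical component. In both cases $\Theta_F$ has degree $0$ on the curve, so the first direct image of $\Theta_{\mathcal F}$ under the contraction vanishes. Coordinate fields of the base therefore lift, near the curve, to fields tangent to $\mathcal F$ and $\mathcal D$. These lifts descend, and their flows give the required local product structure.

**Proof of (1).** Let $S'$ be equisingular to $S$. The first $N$ points on its branches have the same proximity relations as those of $S$. Complete them to a cluster $k\in\mathcal K_N$ by choosing the remaining free points generically.

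Theorem C gives a foliation $G$ on $M_k$ linked to $F$. Let $S_G$ be the curve continuing $S$. Corresponding branches of $S_G$ and $S'$ have intersection number at least $N$.

Let $f$ define a branch with multiplicity $e$ and conductor $\kappa$. Any function whose intersection number with $f$ is at least $\kappa+ne$ lies in $(f)+\mathfrak m^n$. If that function also has multiplicity $e$, and $n>e$, the coefficient of $f$ is a unit.

Let $\mu$ be the Milnor number of $S$. For $N$ large, depending only on the equisingularity type, the curves $S_G$ and $S'$ thus have equations congruent modulo $\mathfrak m^{\mu+2}$. They are equivalent by finite determinacy. If $F$ is non-dicritical, then $L^\sharp_S$ is trivial and $o^\sharp_S=0$. This proves (1).

**Proof of (2).** Tildes denote strict transforms. We have $L_S^\sharp=\mathcal O(-\tilde P)$. For $Z=\sum a_cE_c$, the expression in Lemma 1(b) is
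$$\sum_c\Big(a_c\,\nu_c(P)-\frac{a_c(a_c+1)}2\Big).$$
Its maximum is attained at $a_c=\nu_c(P)$. So $o_S^\sharp=\delta(P)$, as computed in [G1]. This number vanishes exactly when $P$ is empty or smooth, and in that case (1) applies.

For the converse, we first show that
$$o(F,\pi_N)=\delta(P)\quad\text{for $N$ large.}\tag{10}$$
The inequality $\le$ follows from Theorem A.

Since $F$ is of second kind, all indices at singular points in (3) equal $1$. Since $S$ contains all the isolated separatrices, every singular point that is not a corner lies on the last component of one of the added chains. So the bundle $\hat L$ attached to $\pi_N$ has the same degrees as the pull-back of $L_S^\sharp$, except on these last components and beyond them.

Let $Z$ attain the maximum in Lemma 1(b) for $L^\sharp_S$. On each chain attached to $D_i$, extend $Z$ by giving the $l$-th component the coefficient $\max(z_i-l,0)$. For $N$ large, the extended cycle $Z'$ does not contain the last components. Hence $\hat L\cdot Z'=L_S^\sharp\cdot Z$.

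The cycle $Z'$ is the pull-back of $Z$ minus a sum of distinct new cycles $E_c$. Each of these contributes $(-E_c)\cdot(-E_c+E_c)=0$ to the quadratic term in Lemma 1(b), so that term is unchanged. Lemma 1(b) and (5) now give (10).

Next we show that every free centre of $\pi_N$ lies on $S$. This is clear for the added centres. By (3), the bundle $L$ on $M$ has the same degrees as $\tilde S-\tilde P$. So for a centre $c$ of $\pi$,
$$m_c=L\cdot E_c=\nu_c(S)-\nu_c(P).$$
If $c$ is free and lies on a dicritical component, then $i_c=0$. If $c$ is free and lies on an invariant component, then $i_c=1$, and $\nu_c\ge1$ because $\pi$ is minimal. In both cases $m_c\ge1$, so $\nu_c(S)\ge1$.

Thus $\mathcal K_N$ is the variety of clusters formed by the first $N$ points on the branches of curves equisingular to $S$. The finite group of relabellings of the branches that preserve the equisingularity type acts on it.

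The cluster of a realized curve lies, up to relabelling, in $\mathcal R(F)\subset\mathcal K_N$. By (10) and Theorem B, this set is an immersed submanifold of codimension $\delta(P)$. If $\delta(P)>0$, its finitely many translates have measure zero, so some curve equisingular to $S$ is not realized. ∎

## 7. Two examples

### The family studied in [G1]

Let $F$ be regular after one blow-up, with $n\ge3$ tangency points of orders $r_1,\dots,r_n$. In the minimal reduction, $D_1$ is dicritical of valence $n$, and $D_1^2=-1-\sum(r_j+1)$. There are no saddle-nodes. Each neighbour of $D_1$ carries one isolated separatrix.

By (3), $L$ has degree $2-n$ on $D_1$, degree $1$ on its neighbours, and nonnegative degree elsewhere. So $L(-D_1)$ is nef, and Lemma 1(a) gives
$$o=n-3 .$$
The number found in [G1] is $\delta(P)=(n-2)(n-3)/2$. By (10), that is the codimension when the separatrices are prescribed as well. For the resolution space alone, the codimension is $n-3$.

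### The local and global problems are not equivalent

Let $F$ be defined by the first integral
$$H=\frac{(y-2x)(y-x)^2}{xy}.$$
We use a non-minimal reduction. Blow up the origin, creating $D_1$. Blow up the directions $y=0$, $x=0$ and $y=x$, creating $D_2$, $D_3$ and $D_4$.

The components $D_2$ and $D_3$ are dicritical, with coordinates $a=y/x^2$ and $b=x/y^2$. Blow up two distinct points $a_1,a_2\in\mathbb C^*$ of $D_2$ and two distinct points $b_1,b_2\in\mathbb C^*$ of $D_3$.

The bundle $L$ has degree $-1$ on $D_2$ and $D_3$, and degree $1$ on all other components. Also $D_1^2=-4$ and $D_2^2=D_3^2=-3$. Subtracting $D_2$, then $D_3$, then $D_1$ gives three steps with $d=-1$ and ends at a nef bundle. So $o=0$, and every local deformation carries an unfolding.

For $k\in\mathcal K$, choose coordinates in which the three directions are as above, and put
$$j(k)=\frac{a_1-a_2}{b_1-b_2}.$$
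Two such coordinate systems differ by a map tangent to a homothety. So $j$ is well defined, and it takes every value in $\mathbb C^*$.

Along a path in the base of an unfolding, patch the local lifts of the velocity field by a partition of unity. The resulting flow is tangent to the leaves and to $\mathcal D$. It transports $H$ to a first integral of each fibre, and this first integral is holomorphic as a map to $\mathbb P^1$ because holonomy maps are holomorphic. The multiplicities of its zeros and poles are preserved, as are its values at the four marked points.

Take the two polar branches as coordinate axes, and scale them so that the double branch is tangent to $y=x$. Any foliation linked to $F$ then has a first integral
$$\frac{\lambda\,(y-qx)(y-x)^2+\text{higher order terms}}{xy},\qquad \lambda\ne0,\quad q\ne0,1 .$$
Its restrictions to $D_2$ and $D_3$ are $-\lambda q/a$ and $\lambda/b$. The four marked values are constant, so $j(k)=\frac q2\,j(k_0)$.

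Since $q\ne1$, the value $j(k_0)/2$ is never reached. Hence $\mathcal R(F)\ne\mathcal K$. The hypothesis $o^\sharp=0$ in Theorem C therefore cannot be replaced by $o=0$.
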